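# A sharp surface-area bound for the product of the first n Steklov eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every dimension $n\ge3$ the ball uniquely maximizes the product of the first $n$ nonzero Steklov eigenvalues among convex domains of given surface area. The inequality holds for all bounded Lipschitz domains if surface area is replaced by least enclosing area. It strengthens both the fixed-volume product inequality and the higher-dimensional Weinstock inequality. The proof rests on a new lower bound for the determinant of the boundary inertia matrix. We also show that the ball maximizes $\sum_{k\le n}\sigma_k^q$ for small $q>0$, with a stability estimate of optimal order.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain with boundary $\Sigma$ and outer normal $\nu$. Its Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are

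$$\sigma_k=\min_{\substack{W\subset H^1(\Omega)\\ \dim W=k+1}}\ \max_{0\ne u\in W}\frac{\int_\Omega|\nabla u|^2\,dx}{\int_\Sigma u^2\,d\mathcal H},$$

where $\mathcal H$ is $(n-1)$-dimensional Hausdorff measure. We write $P$ for perimeter, $B$ for the unit ball, and $\omega_n=|B|$. A ball of radius $\rho$ has $\sigma_1=\dots=\sigma_n=1/\rho$. The boundary inertia matrix is

$$M=\int_\Sigma xx^{\mathsf T}\,d\mathcal H .$$

### Known results

**Fixed volume.** Brock [2] proved that the ball minimizes $\sum_{k=1}^n1/\sigma_k$. Henrot, Philippin and Safoui [11] obtained, for convex domains, the stronger inequality

$$\sigma_1\cdots\sigma_n\le \omega_n/|\Omega|. \tag{1}$$

Zhang, Tang and Li [15] recently extended (1) to all Lipschitz domains by proving $\det M\ge|\Omega|^{n+1}/\omega_n$.

**Fixed surface area.** By the isoperimetric inequality, comparison with the ball of equal surface area is stronger than comparison with the ball of equal volume. For simply connected planar domains, Hersch, Payne and Schiffer [12] proved

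$$\sigma_1\sigma_2\le \big(2\pi/P(\Omega)\big)^2. \tag{2}$$

For $n\ge3$, Bucur, Ferone, Nitsch and Trombetti [3] proved that among convex domains of given surface area the ball maximizes $\sigma_1$ and minimizes $\sum_{k=1}^n1/\sigma_k$. The bound for $\sigma_1$ was extended to star-shaped mean-convex domains by Kwong and Wei [13], and to smooth outward-minimizing domains by Gao, Wei and Zhou [8]. These three proofs use inverse mean curvature flow. They estimate only the trace of $M$, which does not control the product. To my knowledge, the analogue of (2) for $n\ge3$ was not known even for convex domains.

**Stability.** Quantitative versions are known for Brock's inequality [1] and for the bound on $\sigma_1$ for convex domains [9].

### New results

Define the *least enclosing area*

$$P^*(\Omega)=\inf\{P(F): F\supset\Omega \text{ is a bounded set of finite perimeter}\}.$$

A domain is *outward minimizing* if $P^*(\Omega)=P(\Omega)$. Convex domains are outward minimizing, and so are smooth star-shaped strictly mean-convex domains [5]. Define $r$, $R$ and $p$ by

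$$|\Omega|=\omega_nr^n,\qquad P^*(\Omega)=n\omega_nR^{n-1},\qquad p=(R/r)^{n-1}.$$

The isoperimetric inequality gives $p\ge1$. Moreover $p>1$ unless $\Omega$ is a ball (Lemma 5).

**Theorem A.** *Let $n\ge3$. Every bounded Lipschitz domain $\Omega\subset\mathbb R^n$ satisfies*

$$\sigma_1\cdots\sigma_n\le\left(\frac{n\omega_n}{P^*(\Omega)}\right)^{\frac n{n-1}},$$

*with equality if and only if $\Omega$ is a ball. In particular, the ball uniquely maximizes $\sigma_1\cdots\sigma_n$ among convex domains, and among outward-minimizing domains, of given surface area.*

This is the $n$-dimensional form of (2). It is strictly stronger than (1) for every domain other than a ball, and it implies the Euclidean fixed-area results quoted from [3, 8, 13]. One cannot replace $P^*$ by $P$ in general, because the resulting bound for $\sigma_1$ fails even for some contractible domains [6].

Theorem A follows from a finer estimate, valid in every dimension.

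**Theorem B.** *Let $n\ge2$. For every bounded Lipschitz domain and every choice of origin,*

$$\det M\ \ge\ \frac{|\Omega|^{n+1}}{\omega_n}\Big(1+\frac n{n+2}(p-1)\Big)^{n}. \tag{3}$$

*Moreover,*

$$\sigma_1\cdots\sigma_n\ \le\ \frac{\omega_n}{|\Omega|}\Big(1+\frac n{n+2}(p-1)\Big)^{-n}, \tag{4}$$

$$\prod_{k=1}^n\Big(\frac1{r\sigma_k}+\frac1{n+1}\Big)\ \ge\ \Big(p+\frac1{n+1}\Big)^n. \tag{5}$$

By Hadamard's inequality, the lower bound (3) also holds for the product of moments $\prod_k\int_\Sigma x_k^2$ studied in [11]. By the AM–GM inequality, (5) implies $\frac1n\sum_k1/(r\sigma_k)\ge p$. For convex domains this is the sharper form of the result of [3], involving both area and volume.

One can also go beyond the product. Put

$$S_q=\Big(\frac1n\sum_{k=1}^n\sigma_k^q\Big)^{1/q}\quad(q>0),\qquad S_0=(\sigma_1\cdots\sigma_n)^{1/n}.$$

These means are nondecreasing in $q$. Let $\mathcal A(\Omega)=\min_z|\Omega\,\triangle\,(z+rB)|/|\Omega|$ be the Fraenkel asymmetry.

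**Theorem C.** *For each $n\ge2$ there are $q_n,c_n>0$ such that, for every bounded Lipschitz domain and all $0\le q\le q_n$,*

$$R\,S_q\le1-c_n\mathcal A(\Omega)^2\quad(n\ge3),\qquad\qquad r\,S_q\le1-c_2\,\mathcal A(\Omega)^2\quad(n=2).$$

Section 5 shows that the coefficient $n/(n+2)$ in (4) is asymptotically optimal as $n\to\infty$, and that the exponent $2$ of the asymmetry is optimal. It also shows that $q_n$ cannot exceed $2/3$. I do not determine the best coefficient in (4) or the best $q_n$.

We use standard facts about sets of finite perimeter [14]. The proofs use no geometric flow, and they do not use (1).

**Normalization.** All statements are scale invariant, so from now on

$$|\Omega|=\omega_n,\qquad r=1,\qquad P^*=n\omega_np .$$

For a unit vector $a$, the divergence theorem gives $\int_\Sigma(a\cdot x)(a\cdot\nu)=|\Omega|>0$. Hence $M$ is positive definite. Let $m_1\ge\dots\ge m_n>0$ be the eigenvalues of $N=M/\omega_n$, and put $m=(\det N)^{1/n}$.

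## 2. Two inequalities for the inertia matrix

The first inequality comes from comparing $\Omega$ with a family of homothetic ellipsoids.

**Lemma 1.** *For every open ellipsoid $E$,*

$$\mathcal H(\Sigma\setminus E)\ \ge\ \mathcal H(\Omega\cap\partial E)+\max\{P^*-P(E),\,0\}.$$

*Proof.* Since $\Omega$ and $E$ are open, $\partial(\Omega\cup E)\subset(\Sigma\setminus E)\cup(\partial E\setminus\Omega)$. Therefore

$$P^*\le P(\Omega\cup E)\le\mathcal H(\Sigma\setminus E)+P(E)-\mathcal H(\Omega\cap\partial E).$$

It remains to show that $\mathcal H(\Sigma\setminus E)\ge\mathcal H(\Omega\cap\partial E)$. Let $\pi$ be the nearest-point projection onto $\overline E$. If $x\in\Omega\cap\partial E$, the outer normal ray to $E$ at $x$ leaves the bounded set $\Omega$. It therefore contains a point $y\in\Sigma\setminus E$, and $\pi(y)=x$. Thus $\pi(\Sigma\setminus E)\supset\Omega\cap\partial E$. The claim follows because $\pi$ is $1$-Lipschitz. ∎

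**Lemma 2.** *For every symmetric positive definite matrix $A$ with $\det A=1$,*

$$\frac1n\operatorname{tr}(AN)\ \ge\ p+\frac2{n+1}\left(1-\sqrt{\frac{\operatorname{tr}A}{n}}\right). \tag{6}$$

*Proof.* Put $Q(x)=x\cdot Ax$ and $E_t=\{Q<t\}$, so that $P(E_t)=t^{(n-1)/2}P(E_1)$. The layer-cake formula, Lemma 1 and the coarea formula give

$$\begin{aligned}
\omega_n\operatorname{tr}(AN)=\int_\Sigma Q\,d\mathcal H&=\int_0^\infty\mathcal H(\Sigma\setminus E_t)\,dt\\
&\ge\int_0^\infty\mathcal H(\Omega\cap\partial E_t)\,dt+\int_0^1\big(P^*-P(E_t)\big)\,dt\\
&=2\int_\Omega|Ax|\,dx+P^*-\frac2{n+1}P(E_1).
\end{aligned}\tag{7}$$

The set $A\Omega$ has volume $\omega_n$. Among sets of this volume, $B$ is the unique minimizer of $\int|y|\,dy$, up to null sets. Hence

$$\int_\Omega|Ax|\,dx=\int_{A\Omega}|y|\,dy\ge\frac{n\omega_n}{n+1}.$$

The map $\theta\mapsto A^{-1/2}\theta$ from $\partial B$ onto $\partial E_1$ has Jacobian $|A^{1/2}\theta|$. By Cauchy–Schwarz,

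$$P(E_1)=\int_{\partial B}|A^{1/2}\theta|\,d\mathcal H\le n\omega_n\sqrt{\operatorname{tr}A/n}.$$

Insert these two bounds into (7) and divide by $n\omega_n$. ∎

For $A=I$, estimate (7) is a version of the three-term inequalities obtained by flow methods in [8, 13]. Allowing a general $A$ introduces the loss $\operatorname{tr}A/n\ge 1$ in (6). The next lemma controls this loss. With $P$ in place of $P^*$, it would follow by applying Cauchy–Schwarz to $|\Omega|=\int_\Sigma x_i\nu_i$.

**Lemma 3.** *We have $|\Omega|^2\operatorname{tr}M^{-1}\le P^*$. Equivalently,*

$$\frac1n\sum_{i=1}^n\frac1{m_i}\le p. \tag{8}$$

*Proof.* Let $\zeta(s)=2s-s^2$ for $0\le s\le1$, and $\zeta(s)=1$ for $s\ge1$. The field $Z(y)=\zeta(|y|)\,y/|y|$, with $Z(0)=0$, is $C^1$ on $\mathbb R^n$ and satisfies

$$|Z(y)|\le1,\qquad|2y-Z(y)|\le|y|^2 .$$

For $y\neq0$, its derivative is symmetric with eigenvalues $\zeta'(|y|)$ and $\zeta(|y|)/|y|$. Thus $DZ$ is positive semidefinite everywhere.

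Let $C$ be symmetric positive definite and put $X(x)=Z(Cx)$. Then $\operatorname{div}X=\operatorname{tr}(DZ(Cx)\,C)\ge0$. For every bounded set $F\supset\Omega$ of finite perimeter, the Gauss–Green formula gives

$$\int_\Sigma X\cdot\nu=\int_\Omega\operatorname{div}X\le\int_F\operatorname{div}X\le P(F).$$

Hence $\int_\Sigma X\cdot\nu\le P^*$, and

$$2|\Omega|\operatorname{tr}C=\int_\Sigma(2Cx-X)\cdot\nu+\int_\Sigma X\cdot\nu\le\int_\Sigma|Cx|^2+P^*=\operatorname{tr}(C^2M)+P^*.$$

Now take $C=|\Omega|M^{-1}$. ∎

## 3. Proofs of Theorems A and B

**Proof of Theorem B.** As in [15], we pass from traces to the determinant by choosing $A$ proportional to $M^{-1}$. Let $A=mN^{-1}$. Then $\det A=1$ and $\frac1n\operatorname{tr}(AN)=m$. By (8), $\operatorname{tr}A/n\le mp$. So (6) gives

$$m\ \ge\ p+\frac{2-2\sqrt{mp}}{n+1}\ \ge\ p+\frac{2-m-p}{n+1}.$$

Rearranging,

$$m\ \ge\ \frac{np+2}{n+2}=1+\frac n{n+2}(p-1). \tag{9}$$

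This is (3).

Next, inserting $2\sqrt a\le1+a$ into (6) shows that, for every admissible $A$,

$$\frac1n\operatorname{tr}(AN')\ge p+\frac1{n+1},\qquad\text{where } N'=N+\frac1{n+1}I .$$

The choice $A=(\det N')^{1/n}(N')^{-1}$ yields

$$\prod_{i=1}^n\Big(m_i+\frac1{n+1}\Big)\ge\Big(p+\frac1{n+1}\Big)^n. \tag{10}$$

Finally, we use the coordinate test functions of [2, 11]. Translate and rotate so that $\int_\Sigma x=0$ and $N=\operatorname{diag}(m_1,\dots,m_n)$. The functions $1,x_1,\dots,x_n$ are then orthogonal both in $L^2(\Sigma)$ and for the Dirichlet form. The Rayleigh quotient of $x_i$ is $1/m_i$. Taking $W=\operatorname{span}\{1,x_1,\dots,x_k\}$ gives

$$\sigma_k\le1/m_k\qquad(1\le k\le n). \tag{11}$$

Now (9) implies (4), and (10) implies (5). ∎

**Proof of Theorem A.** Put $\alpha=n/(n+2)$. By (11), (9) and the concavity of $p\mapsto p^\alpha$,

$$1/S_0\ \ge\ m\ \ge\ 1+\alpha(p-1)\ \ge\ p^{\alpha}. \tag{12}$$

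For $n\ge3$ we have $\alpha\ge\frac35>\frac12\ge\frac1{n-1}$. Hence $1/S_0\ge p^{1/(n-1)}=R$, which is the asserted inequality.

Balls give equality. Conversely, equality forces $p=1$ and $m=1$. The matrix $A=N^{-1}$ then has $\det A=1$ and, by (8), $\operatorname{tr}A\le n$. So $A=N=I$, and (7) becomes $\int_\Omega|x|\le\int_B|x|$. Thus $\Omega=B$ up to a null set. A Lipschitz domain is the interior of its closure, so $\Omega=B$. ∎

## 4. Proof of Theorem C

We first need a rough bound for large $p$. It is due to Colbois, El Soufi and Girouard [4]. We recall the argument to show that Lipschitz regularity suffices.

**Lemma 4.** *There is $K=K(n)\ge1$ such that $\sigma_n\le K/p$.*

*Proof.* For an annulus $D=\{a\le|x-z|<b\}$ with $0\le a<b<\infty$, write $2D=\{a/2\le|x-z|<2b\}$. Grigor'yan, Netrusov and Yau [10, Theorem 1.1] proved the following. There is $c=c(n)>0$ such that, for every finite non-atomic Borel measure $\mu$ on $\mathbb R^n$ and every $k\geq 1$, there are annuli $D_1,\dots,D_k$ with the $2D_j$ pairwise disjoint and $\mu(D_j)\ge c\,\mu(\mathbb R^n)/k$.

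Apply this to $\mu=\mathcal H|_\Sigma$ and $k=n+1$. Let $u_j$ be the piecewise linear radial cutoff equal to $1$ on $D_j$ and to $0$ outside $2D_j$. Then $\int_{\mathbb R^n}|\nabla u_j|^n\le2^{n+1}\omega_n$, so Hölder's inequality gives $\int_\Omega|\nabla u_j|^2\le8\omega_n$. Also,

$$\int_\Sigma u_j^2\ge \frac{c\,P(\Omega)}{n+1}\ge \frac{c\,n\omega_n\,p}{n+1}.$$

The $u_j$ are orthogonal for both quadratic forms. Using their span in the min–max formula proves the claim. ∎

**Lemma 5.** *There is $c=c(n)>0$ such that $p\ge1+c\,\mathcal A(\Omega)^2$.*

*Proof.* Let $F\supset\Omega$ be bounded with $P(F)=n\omega_n(1+\varepsilon)$. It suffices to show $\mathcal A(\Omega)\le C\sqrt\varepsilon$ with $C=C(n)$. Since $\mathcal A\le2$, we may assume $\varepsilon\le1$.

Write $|F|=\omega_n\rho^n$. Inclusion and the isoperimetric inequality give $1\le\rho^{n-1}\le1+\varepsilon$. The quantitative isoperimetric inequality of Fusco, Maggi and Pratelli [7] states that

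$$\mathcal A(F)^2\le C(n)\Big(\frac{P(F)}{n\omega_n\rho^{n-1}}-1\Big).$$

Hence $|F\triangle(z+\rho B)|\le C\sqrt\varepsilon$ for some $z$. It follows that

$$|\Omega\triangle(z+B)|\le C\sqrt\varepsilon+2\omega_n(\rho^n-1)\le C'\sqrt\varepsilon .\qquad∎$$

**Proof of Theorem C.** Let $\gamma=1/(n-1)$ if $n\ge3$, and $\gamma=0$ if $n=2$. Put $\beta=(\alpha-\gamma)/2>0$. We shall find $q=q_n\in(0,1]$ such that

$$S_q\le p^{-\alpha+\beta}. \tag{13}$$

This suffices. Indeed, Lemma 5 and $\mathcal A\le2$ then give

$$p^\gamma S_q\le p^{-\beta}\le(1+c\mathcal A^2)^{-\beta}\le1-c_n\mathcal A^2,$$

and smaller $q$ follow by monotonicity.

Put $p_0=K^{1/(1-\alpha)}$. If $p\ge p_0$, Lemma 4 gives $S_q\le K/p\le p^{-\alpha}$ for every $q$. So assume $p\le p_0$, and let $0<q\le1$.

Place the origin as in (11) and set $s_i=1/m_i\ge\sigma_i$. By (8) and (12), the $s_i$ have arithmetic mean at most $p$ and geometric mean at most $p^{-\alpha}$. By continuity there is $\tau\in[0,1]$ such that the numbers

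$$s_i'=(1-\tau)s_i+\tau p$$

have geometric mean exactly $p^{-\alpha}$. Their arithmetic mean is still at most $p$. Concavity of $s\mapsto s^q$ gives $\frac1n\sum s_i^q\le p^q$, and then

$$\frac1n\sum(s_i')^q\ \ge\ \frac{1-\tau}n\sum s_i^q+\tau p^q\ \ge\ \frac1n\sum s_i^q\ \ge\ S_q^q. \tag{14}$$

Write $s_i'=p^{-\alpha}e^{\xi_i}$. Then $\sum\xi_i=0$ and $\frac1n\sum e^{\xi_i}\le p^{1+\alpha}\le p^2$. In particular, $|\xi_i|\le L:=n\log(np_0^2)$.

For $|\xi|\le L$ we have

$$e^{q\xi}-1-q\xi\le q^2e^L(e^\xi-1-\xi).$$

Indeed, both sides vanish to first order at $0$, and their second derivatives satisfy the same inequality. Averaging over $i$ and using $p^2-1\le2p_0^2\log p$, we get

$$\frac1n\sum e^{q\xi_i}\le1+q^2e^L(p^2-1)\le\exp\big(2q^2e^Lp_0^2\log p\big).$$

Together with (14), this gives $S_q\le p^{-\alpha+2qe^Lp_0^2}$. The choice $q_n=\beta/(2e^Lp_0^2)$ proves (13). ∎

## 5. Limits on further improvement

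For $t\in\mathbb R^n$ with $\sum t_i=0$, let $\Omega_t$ be the centered ellipsoid with semi-axes $e^{t_1},\dots,e^{t_n}$. It has $r=1$ and $P^*=P$. Put $\delta=p-1$ and

$$\kappa_n=\frac{n(n+4)}{(n+1)(n+2)}.$$

**Proposition 6.** *As $t\to0$, we have $\delta=\frac{n+1}{n(n+2)}|t|^2+O(|t|^3)$. For each fixed $q\ge0$,*

$$\log S_q(\Omega_t)\ \ge\ \Big(\frac{2(n+1)}{n+2}\,q-\kappa_n\Big)\delta+o(\delta).$$

*Proof.* **Step 1: the moments.** Parametrize $\partial\Omega_t$ by $x_i=e^{t_i}\theta_i$ with $\theta\in\partial B$. Put $T=\sum t_j\theta_j^2$. The Jacobian is

$$J=\Big(\sum_j e^{-2t_j}\theta_j^2\Big)^{1/2}=1-T+\sum_jt_j^2\theta_j^2-\tfrac12T^2+O(|t|^3).$$

Let $\langle\cdot\rangle$ denote the mean over $\partial B$. Then $\langle\theta_i^4\rangle=\frac3{n(n+2)}$, and $\langle\theta_i^2\theta_j^2\rangle=\frac1{n(n+2)}$ for $i\ne j$. Since $p=\langle J\rangle$, the expansion of $\delta$ follows.

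The matrix $N$ is diagonal, and here we index its eigenvalues by the coordinate axes. They are $m_i=e^{2t_i}p\,w_i$, where

$$w_i=\frac{n\langle\theta_i^2J\rangle}p=1-\frac{2t_i}{n+2}+O(|t|^2),\qquad\sum_iw_i=n .$$

The last identity gives $\sum\log w_i=-\frac12\sum(w_i-1)^2+O(|t|^3)$. Put $s_i=1/m_i$ and $\ell_i=\log s_i=-\frac{2(n+1)}{n+2}t_i+O(|t|^2)$. Then

$$\frac1n\sum\ell_i=\Big(\frac2{(n+1)(n+2)}-1\Big)\delta+o(\delta),\qquad\frac1{2n}\sum\ell_i^2=\frac{2(n+1)}{n+2}\,\delta+o(\delta). \tag{15}$$

Expanding $s_i=e^{\ell_i}$ gives

$$p-\frac1n\sum s_i=\frac{2n}{(n+1)(n+2)}\,\delta+o(\delta). \tag{16}$$

**Step 2: the eigenvalues.** The Dirichlet-to-Neumann operator $\Lambda$ preserves the space of functions that are odd in $x_i$ and even in the other variables. Let $\lambda_i\le\lambda_i'$ be its two lowest eigenvalues on this space. On the ball they equal $1$ and $3$.

The diagonal map from $B$ to $\Omega_t$ preserves parities and changes all Rayleigh quotients by a factor $1+O(|t|)$. Hence $\lambda_i\to1$, $\lambda_i'\to3$ and $\sigma_{n+1}\to2$. For small $t$, the $\lambda_i$ are therefore $\sigma_1,\dots,\sigma_n$ in some order.

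We now use Temple's argument. We have $\Lambda x_i=\nu_i$, and the Rayleigh quotient of $x_i$ is $s_i$. Set

$$\eta_i=\frac{\int_\Sigma\nu_i^2}{\int_\Sigma x_i^2}-s_i^2\ \ge0 .$$

The spectral theorem gives $\int_\Sigma(\Lambda x_i-\lambda_ix_i)(\Lambda x_i-\lambda_i'x_i)\ge0$. Equivalently,

$$(s_i-\lambda_i)(\lambda_i'-s_i)\le\eta_i.$$

Moreover, $\frac1n\sum m_i\eta_i=p-\frac1n\sum s_i$. By (16), $\eta_i=O(\delta)$ and

$$\frac1{2n}\sum\eta_i=\frac n{(n+1)(n+2)}\,\delta+o(\delta). \tag{17}$$

Since $\lambda_i'-s_i\to2$, we obtain $\log\lambda_i\ge\ell_i-\eta_i/2+o(\delta)$. Expanding the power mean,

$$\log S_q\ge\frac1n\sum\ell_i-\frac1{2n}\sum\eta_i+\frac q{2n}\sum\ell_i^2+o(\delta).$$

Substituting (15) and (17) completes the proof. ∎

Proposition 6 has four consequences.

1. **The coefficient in (4).** Taking $q=0$ shows that the best coefficient of $p-1$ lies between $n/(n+2)$ and $\kappa_n$, even among convex domains. Both bounds tend to $1$ as $n\to\infty$.

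2. **The stability exponent.** By symmetry and the Brunn–Minkowski inequality, the concentric ball realizes $\mathcal A(\Omega_t)$. Thus $\mathcal A(\Omega_t)=n\langle|T|\rangle+O(|t|^2)\ge c|t|$ for small $t$, whereas $S_q(\Omega_t)\ge1-O(|t|^2)$. The exponent $2$ in Theorem C therefore cannot be lowered.

3. **The range of $q$.** If $q>\frac{n(n+4)}{2(n+1)^2}$, nearly round ellipsoids have larger $S_q$ than the ball of the same volume. This threshold is at most $2/3$. In particular, the geometric mean in Theorem A cannot be replaced by the arithmetic mean.

4. **The plane.** For $n=2$ we have $\kappa_2=1$ and $R=p$, so $\log(RS_q)\ge\frac32q\,\delta+o(\delta)$. Hence (2) extends to no power mean with $q>0$. By Theorem C, such an extension does hold in every dimension $n\ge3$.
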